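\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\lk}{\operatorname{lk}}

\title{Exotic complex curves from a genus one Seifert surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hayden's theorem that the 4-ball contains exotic pairs of
complex curves of every genus. The underlying disks come from cutting one band or the
other of a genus one Seifert surface, built from a cable of the Whitehead link. The
proof uses no computer calculation and no Kirby moves, and the only computation with a
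diagram involves a single clasp.
\end{abstract}

\maketitle

\section{Introduction}

Two smooth surfaces in $B^4$ form an \emph{exotic pair} when an isotopy through
homeomorphisms carries one to the other but no isotopy through diffeomorphisms does.
Hayden \cite{H} discovered that such pairs occur even among complex curves, and in every
genus. His examples are given by diagrams, and their properties are established by
handle calculus, transverse link movies and a computer calculation of symmetry groups.
This paper reproves his main theorem with examples whose properties follow from general
principles.

We state the result and outline the proof in \S1.1, and describe its debts to earlier
work in \S1.2.

\subsection{Main result}

\begin{mainthm}[{Hayden \cite[Theorem A]{H}}]\label{thm:main}
Fix $g\geq0$. Infinitely many knots in $S^3$ are the common boundary of two smooth,
properly embedded, orientable surfaces $F,F'\subset B^4$ of genus $g$ such that
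\begin{enumerate}
\item[\textup{(a)}] $F$ and $F'$ are isotopic rel boundary through homeomorphisms of $B^4$;
\item[\textup{(b)}] no diffeomorphism of $B^4$ carries $F'$ to $F$;
\item[\textup{(c)}] each of $F,F'$ is smoothly isotopic to the intersection of
$B^4\subset\cc^2$ with a smooth complex curve.
\end{enumerate}
\end{mainthm}

We take a link $L$ of two unknots, join its components by an arc, and plumb two untwisted
annuli along this arc to get a genus one Seifert surface $S$. Cutting either of two bands
of $S$ leaves an annulus bounded by an unlink, so $\partial S$ bounds two ribbon disks.
Part (a) then follows from the vanishing of a linking number. The obstruction in (b) and
the complex structure in (c) follow from two Legendrian representatives of $L$, one in a
solid torus and one in $S^3$.

The point is that these arguments work for \emph{every} arc, provided that we twist enough
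around it. So the arc never has to be drawn. We can also choose it so complicated that $S$
is the only genus one Seifert surface for its boundary, and this gives all the control over
symmetries that (b) requires.

\subsection{Comparison with earlier work}

The closest work is \cite{H} itself, which builds on an example of Akbulut \cite{A}. We keep
its outline. The topological isotopy comes from Conway and Powell \cite{CP}. The smooth
obstruction is a curve that is slice in only one of the two complements, detected in a Stein
double branched cover by the argument of Akbulut and Matveyev \cite{AM}. The genus is raised
by summing with a torus knot, and the complex curves come from Rudolph's braided surfaces
\cite{R1,R2}. The examples and the verification of each step are different. In particular,
we do not use the theorem of Boileau and Orevkov \cite{BO} on symplectic surfaces, and
uniqueness of a Seifert surface replaces the SnapPy calculations. The price is that our arc
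comes from an existence theorem of Myers \cite{M}, and that we do not bound the amount of
twisting.

There are now many other constructions. Juh\'asz, Miller and Zemke \cite{JMZ} obtain exotic
surfaces of positive genus from rim surgery. Hayden and Sundberg \cite{HS} prove (a) and (b)
with Khovanov homology, using knots with trivial symmetry group. Hayden \cite{H2} gives
explicit braid factorizations for a pair of disks that is exotic rel boundary, and
distinguishes surfaces other than disks by their branched covers alone. Further disks that
are exotic rel boundary come from equivariant Floer theories \cite{DMS,DMT} and from Whitehead
doubling \cite{GHKP}. The last paper also removes the boundary condition, by the method of
Akbulut and Ruberman \cite{AR}. We know of no earlier proof of the whole of
Theorem~\ref{thm:main} that does without a computer. The idea of cutting either band of a
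genus one surface is familiar from the two slice disks of $9_{46}$; see, for example,
\cite{CP}.

\smallskip
\emph{Organization.} The surfaces are built in \S\ref{sec:top}, where we prove (a) and study
the symmetries of the boundary. Part (b) is proved in \S\ref{sec:stein} and part (c) in
\S\ref{sec:complex}.

\section{The topological construction}\label{sec:top}

The Thurston--Bennequin number $\tb$ of a nullhomologous Legendrian knot is its contact
framing measured against its Seifert framing. In a front it is the writhe minus half the
number of cusps. The \emph{standard disks} for an unlink are disjoint spanning disks in $S^3$,
pushed into $B^4$. They are unique up to isotopy rel boundary.

\subsection{The link}

Let $a\subset S^3$ be an unknot with tubular neighborhood $N$, and let $V$ be the complementary
solid torus. Identify the interior of $V$ with $J^1(S^1)$, preserving orientation, so that the
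contact framing of the zero section is its Seifert framing in $S^3$.

Consider the front of a \emph{clasp}: two strands enter from the left and meet in a right
cusp, two enter from the right and meet in a left cusp, and the cusps overlap to make two
crossings. Closing it up in $J^1(S^1)$ gives a knot $w\subset V$ such that $a\cup w$ is a
Whitehead link. Let $p\subset V$ be the $(2,1)$-cable of $w$, and put $L=a\cup p$. Both
components of $L$ are unknots, and $\lk(a,p)=0$.

\begin{lem}\label{lem:link}
The link $L$ has the following properties.
\begin{enumerate}
\item[\textup{(i)}] In $J^1(S^1)$, the knot $p$ has a Legendrian representative with $\tb=1$.
\item[\textup{(ii)}] In $S^3$, the link $L$ has a Legendrian representative with
$\tb(a)=\tb(p)=-1$.
\item[\textup{(iii)}] No diffeomorphism of $S^3$ exchanges $a$ and $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Given a Legendrian knot with $\tb=t$, take two vertical translates of its front and insert $k$
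positive crossings between them, where $k>0$ is odd. This gives its $(2,2t+k)$-cable, with
$\tb=4t+k$.

Both crossings of the clasp are positive, so $\tb(w)=1$ in $J^1(S^1)$. Stabilize $w$ once and
take $(t,k)=(0,1)$ to get (i).

Next close the clasp in the plane, by two nested arcs passing above it. This adds four cusps
and no crossings, so now $\tb(w)=-1$. The axis $a$ is a small circle around the two closing
arcs. It is represented by a front with two cusps and no self-crossings, whose upper arc rises
across the closing arcs and comes back down. So $\tb(a)=-1$, and taking $(t,k)=(-1,3)$
gives (ii).

Finally, the JSJ decomposition of the exterior of $L$ has two pieces. The piece next to $a$ is
the Whitehead link exterior, which is hyperbolic. The piece next to $p$ is a cable space, which
is Seifert fibered. This proves (iii).
\end{proof}

\subsection{The surfaces}

Let $\Pi$ be the Seifert surface of the closed 2-braid $\sigma_1\sigma_1^{-1}\sigma_1$. It
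consists of two disks joined by three bands, which we call $e_1,e_0,e_2$ in that order. Deleting
either $e_1$ or $e_2$ leaves an unknotted, untwisted annulus, and $\Pi$ is the plumbing of these
two annuli along $e_0$. Thus $\Pi$ is obtained from the annulus $A=\Pi\setminus e_2$ by adding a
pushed-off copy $e_2$ of a rectangle that runs across $A$. Place $\Pi$ inside $N$, with $a$ as
the core of $A$ and with $e_2$ close to this rectangle. Let $\eta\subset N$ be a small circle
around the band $e_1$.

We choose our arc using the following result. A compact orientable 3-manifold is \emph{simple}
if it is irreducible and boundary-irreducible and has no essential annulus or torus.

\begin{thm}[{Myers \cite[Theorem 1.1]{M}}]\label{thm:myers}
In a compact, connected, orientable 3-manifold with no sphere in its boundary, every properly
embedded arc is homotopic rel endpoints to one with simple exterior.
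\end{thm}

So there is an arc $\varepsilon$ from $a$ to $p$ such that the genus two handlebody
$H=N\cup N(\varepsilon)\cup N(p)$ has simple exterior $M$. Let $R$ be a band that starts on the
core of $e_2$, runs straight out to $\partial N$, and follows $\varepsilon$ to $p$. Let $R_m$ be
$R$ with $m$ additional left-handed full twists along $\varepsilon$.

Now reroute $e_2$, replacing its core by the band sum of that core with $p$ along $R_m$. Frame
the new core by the band sum of the old framing and the Seifert framing of $p$. We call the
resulting surface $S=S_m$, keep the names of its three bands, and write $K=K_m=\partial S_m$.

Let $b\subset S$ be the core of the annulus $B=S\setminus e_1$, placed so that it crosses $a$
once. It is the band sum of $p$ with a small unknot, so $B$ is unknotted and untwisted, like $A$.
For one of the two pushoffs of $S$, which we denote by $+$, the small unknot bounds a small disk
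missing $a$. Retracting along this disk and $R_m$ shows that
\begin{equation}\label{eq:link}
a\cup b^+\cong L,\qquad \lk(a,b^+)=\lk(a^-,b)=0,\qquad \lk(a,b^-)=\lk(a^+,b)=\pm1 .
\end{equation}
In particular, $K$ has Alexander polynomial $1$.

Both $\partial A$ and $\partial B$ are unlinks, so $K$ bounds two ribbon disks:
\[
D=(\text{standard disks for }\partial A)\cup e_2,\qquad
D'=(\text{standard disks for }\partial B)\cup e_1 .
\]
Let $T\subset B^4$ be the pushed-in Seifert surface of the closed braid $\sigma_1^{2g+1}$. Taking
boundary sums at a point of $K$ away from $\eta$, set
\[
F=D\,\natural\,T,\qquad F'=D'\,\natural\,T .
\]
These surfaces have genus $g$ and the same boundary $K\#T_{2,2g+1}$. We will show that they
satisfy Theorem~\ref{thm:main} for all large $m$.

\subsection{Topological isotopy}

\begin{thm}[{Conway--Powell \cite[Theorem 1.2]{CP}}]\label{thm:cp}
If two ribbon disks in $B^4$ have the same boundary and both complements have fundamental group
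$\zz$, then the disks are isotopic rel boundary through homeomorphisms of $B^4$.
\end{thm}

\begin{prop}\label{prop:top}
The surfaces $F$ and $F'$ are topologically isotopic rel boundary.
\end{prop}

\begin{proof}
Take a basepoint just off $a\cap b$ on the $+$ side. The complement of the standard disks for
$\partial A$ has free fundamental group, generated by meridians $x,y$ of the two components of
$\partial A$, reached along the $+$ side of $A$. The band $e_2$ adds the relation
$x=b^+y\,(b^+)^{-1}$. The loop $b^+$ lies in $S^3\setminus A$, whose fundamental group is $\zz$
and is detected by linking with $a$. By \eqref{eq:link}, $b^+$ is nullhomotopic there. So the
relation reads $x=y$, and $\pi_1(B^4\setminus D)\cong\zz$.

The same argument with $B$ and $a^-$ gives $\pi_1(B^4\setminus D')\cong\zz$.
Theorem~\ref{thm:cp} provides an isotopy from $D$ to $D'$. It fixes the boundary, so it extends
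to the boundary sums.
\end{proof}

\subsection{Symmetries of the boundary}

By Thurston's hyperbolization theorem \cite{T}, $M$ is hyperbolic with totally geodesic boundary.
Its mapping class group is finite \cite{J}. We need two more facts about 3-manifolds.

\begin{thm}[Hass--Wang--Zhou \cite{HWZ}]\label{thm:hwz}
In a compact hyperbolic 3-manifold with totally geodesic boundary, only finitely many isotopy
classes of simple closed curves on the boundary bound an incompressible, boundary-incompressible
surface of a given genus.
\end{thm}

\begin{thm}[Scharlemann--Thompson \cite{ST}]\label{thm:st}
Any two minimal genus Seifert surfaces for a knot are joined by a finite sequence of minimal genus
Seifert surfaces in which consecutive terms meet only along the knot.
\end{thm}

\begin{lem}\label{lem:unique}
For all large $m$, the knot $K_m$ has genus one, and $S_m$ is its only genus one Seifert surface up
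to isotopy. The knots $K_m$ represent infinitely many knot types.
\end{lem}

\begin{proof}
The spine $a\cup b$ of $S$ becomes $a\cup\varepsilon\cup p$ when one end of the loop $b$ slides back
along the other. So $H$ is a regular neighborhood of $S$. We may therefore write $H=S\times[-1,1]$
and regard $K$ as a curve on $\partial M$, dividing it into two parallel copies of $S$. Since
$\partial M$ is incompressible in $M$, the surface $S$ is incompressible. Hence $K$ is nontrivial
and has genus one.

Let $\delta\subset H$ be the meridian disk of $\varepsilon$. Then $K_m$ is obtained from $K_0$ by $m$
Dehn twists along $\partial\delta$. Two disjoint essential separating curves in a genus two surface
are parallel, and $K_0$ is not nullhomotopic in $H$, so $K_0$ cannot be isotoped off
$\partial\delta$. It follows that the curves $K_m$ are pairwise nonisotopic in $\partial M$. By
Theorem~\ref{thm:hwz}, for large $m$ every incompressible punctured torus in $M$ bounded by $K_m$ is
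boundary-compressible.

Fix such an $m$, and let $S'$ be a genus one Seifert surface for $K$. By Theorem~\ref{thm:st}, it
suffices to treat the case in which $S'$ meets $S$ only along $K$. We may then assume $S'\subset M$.
This surface is incompressible, so it boundary-compresses to an incompressible annulus. As $M$ is
simple, the annulus is parallel to an annulus in $\partial M$. We recover $S'$ by attaching a band
along an arc in $\partial M$. This arc lies outside the latter annulus, since otherwise $S'$ would
be compressible. So $S'$ is parallel to one of the two halves of $\partial M$, and hence is isotopic
to $S$.

If $K_m$ and $K_n$ are equivalent knots with $m,n$ large, then by uniqueness some equivalence carries
$S_m$ to $S_n$. It induces a diffeomorphism of $M$ carrying $K_m$ to $K_n$. The mapping class group
of $M$ is finite, so for each $m$ this happens for only finitely many $n$.
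\end{proof}

\begin{prop}\label{prop:sym}
Let $m$ be large. If $f$ is a diffeomorphism of $S^3$ preserving $\partial F$, then $f(\eta)$ is
isotopic to $\eta$ in $S^3\setminus\partial F$, as an unoriented curve.
\end{prop}

\begin{proof}
Suppose first that $g=0$. By Lemma~\ref{lem:unique}, we may assume that $f(S)=S$. By \eqref{eq:link},
the class $ia+jb\in H_1(S)$ has self-linking $\pm ij$. Nonseparating curves on a punctured torus are
determined by their homology classes, so $a$ and $b$ are the only ones with self-linking zero. Thus
$f$ preserves or exchanges them, up to isotopy.

If $f$ exchanged them, then comparing linking numbers would show that it carries $a\cup b^+$ to
$b\cup a^-$. This link is isotopic to $b^+\cup a$, so we would contradict
Lemma~\ref{lem:link}(iii). Hence $f$ preserves $b$. It then preserves the cocore of $e_1$, which is
the only essential arc in $S$ that misses $b$. So it preserves the circle $\eta$ around this arc.

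For $g>0$, the knots $K$ and $T_{2,2g+1}$ are prime and have different Alexander polynomials. In the
JSJ decomposition of the exterior of their sum, the two knot exteriors are attached to a composing
space, which is fibered by meridians \cite{B}. So after an isotopy, $f$ preserves the exterior of $K$
and its meridian. This exterior contains $\eta$, and the previous case applies.
\end{proof}

\section{The Stein setting}\label{sec:stein}

This section establishes part (b) of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:smooth}
For all large $m$, the curve $\eta$ bounds a smooth disk in $B^4\setminus F'$ but not in
$B^4\setminus F$, and no diffeomorphism of $B^4$ carries $F'$ to $F$.
\end{thm}

We use two standard facts. Attaching a 2-handle to a Stein domain along a Legendrian knot, with
framing less than the contact framing, gives a Stein domain \cite{E,G}. A Stein domain contains no
smoothly embedded sphere of square $-1$ \cite[Proposition 2.2]{LM}.

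The next lemma is the reason that any arc $\varepsilon$ will do. It is the usual Legendrian connected
sum, carried out along an arc; compare \cite{DR}.

\begin{lem}\label{lem:band}
Let $\Lambda$ be a Legendrian link or graph in a contact 3-manifold. Let $Q$ be a band joining a closed
component of $\Lambda$ to another component, away from the vertices, and let $Q_m$ be $Q$ with $m$
additional left-handed full twists. For all large $m$, the band sum along $Q_m$ can be made Legendrian
by an isotopy supported near $Q$. Its contact framing is then the band sum of the old contact framings,
plus one.
\end{lem}

\begin{proof}
Create a cusp at each end of $Q$ by a Legendrian Reidemeister I move. The move can be made on either
side of a strand, and the two choices give oppositely oriented cusps. So we can arrange that joining
the two cusps matches the orientations of the strands in the same way that $Q$ does.

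Approximate the core of $Q$ by a Legendrian arc between the cusps, and drag the first cusp along this
arc until it faces the second. This Legendrian isotopy draws out a thin finger that follows the contact
framing of the arc. Now replace the facing cusps $\succ\,\prec$ by two parallel strands. The result is
the band sum along $Q_k$ for some integer $k$, and the loss of two cusps raises the contact framing by
one. Each zigzag added to the arc beforehand gives the finger a left-handed full twist, and so
increases $k$ by one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Push $\eta$ into $B^4$ past the saddle of $D'$. At this level the band $e_1$ has been cut, so $\eta$
bounds a small disk through the gap. Hence $\eta$ bounds a disk in $B^4\setminus F'$.

Next we describe the double branched cover $X$ of $B^4$ along $D$. The cover along the standard disks
for $\partial A$ is $S^1\times B^3$. Its boundary is the union of two copies of $S^3$ cut open along
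$A$. Each copy is a solid torus $S^1\times D^2$, in which the circles $S^1\times\{pt\}$ are meridians
of $A$ and the product framing is their Seifert framing. The two copies glue to form $S^1\times S^2$.
In particular, $V$ lifts to two solid tori $V_1,V_2$, containing lifts $p_1,p_2$ of $p$. Fix a lift
$\tilde\eta$ of $\eta$.

Adding a band to the branch surface attaches a 2-handle to the cover. The attaching circle is the
preimage of the core of the band, and it is framed by the preimage of the band \cite{AK},
\cite[\S6.3]{GS}. Consider first the original band $e_2$ of $\Pi$, and let $\beta_0$ be the framed
circle it determines. This band is parallel to a rectangle across $A$, and the preimage of the rectangle
is an annulus made of circles $S^1\times\{pt\}$. So, up to isotopy,
\[
\beta_0,\quad \tilde\eta,\quad \text{the core of }V_1,\quad \text{the core of }V_2
\]
are four circles $S^1\times\{pt\}$, each with the product framing. Returning to the rerouted band, we see
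that $X$ is $S^1\times B^3$ with one 2-handle. Its attaching circle $\beta$ is the framed band sum of
$\beta_0$ with $p_1$ and $p_2$ along the two lifts of $R_m$.

Give $S^1\times B^3$ its standard Stein structure. The four circles can be realized as parallel Legendrian
strands running over the 1-handle, with contact framing equal to the product framing \cite{G}. Shrink
$V_1$ and $V_2$ to standard neighborhoods of their cores. By Lemma~\ref{lem:link}(i), we can make $p_1$ and
$p_2$ Legendrian with $\tb=1$. Now apply Lemma~\ref{lem:band} to both lifts of $R_m$, leaving $\tilde\eta$
fixed. For large $m$, this makes $\beta$ Legendrian, and its contact framing exceeds its 2-handle framing by
\[
0+(1+1)+(1+1)=4 .
\]
So $X$ is Stein. In its boundary, $\tilde\eta$ is Legendrian, and its contact framing is the lift of the
Seifert framing of $\eta$.

The double branched cover along $T$ is a linear plumbing of $2g$ spheres of square $-2$, which is Stein. The
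cover along $F$ is the boundary sum of this plumbing with $X$, so it is Stein too, with $\tilde\eta$ as
before. Suppose that $\eta$ bounds a smooth disk in $B^4\setminus F$. This disk induces the Seifert framing
on $\eta$, so it lifts to a disk bounded by $\tilde\eta$ that induces the contact framing. Attach a 2-handle
along $\tilde\eta$ with framing one less. The result is a Stein domain containing a sphere of square $-1$,
which is impossible.

Finally, suppose that a diffeomorphism $f$ of $B^4$ carries $F'$ to $F$. Then $f(\eta)$ bounds a smooth disk
in $B^4\setminus F$. By Proposition~\ref{prop:sym}, so does $\eta$, a contradiction.
\end{proof}

\begin{rem*}
Only the last paragraph uses that $M$ is simple. For an arbitrary arc $\varepsilon$ and large $m$, the proof
shows that $F$ and $F'$ are not smoothly isotopic rel boundary. Proposition~\ref{prop:top} and the next section
also apply to every arc.
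\end{rem*}

\section{The complex setting}\label{sec:complex}

\subsection{Braided surfaces}

A \emph{positive band} in the braid group $B_n$ is a conjugate of $\sigma_1$. A product of positive bands
determines a \emph{positively braided surface} in $B^4$, made of $n$ standard disks and one half-twisted band
for each factor.

\begin{thm}[Rudolph \cite{R1}, {\cite[\S4]{R2}}]\label{thm:rudolph}
A positively braided surface is smoothly isotopic to the intersection of $B^4\subset\cc^2$ with a smooth
complex algebraic curve.
\end{thm}

The positive bands
$\sigma_{ij}=(\sigma_i\cdots\sigma_{j-2})\sigma_{j-1}(\sigma_i\cdots\sigma_{j-2})^{-1}$ are called
\emph{embedded}. A word in the letters $\sigma_{ij}^{\pm1}$ determines a Seifert surface in $S^3$, with $n$
disks and one band for each letter. Inverting a positive letter adds a right-handed full twist to its band.
The \emph{ribbon} of a Legendrian graph is its thickening along the contact planes.

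\begin{thm}[{Baader--Ishikawa \cite[\S2]{BI}}]\label{thm:bi}
Up to isotopy, the Seifert surfaces of positive words in the $\sigma_{ij}$ are exactly the ribbons of Legendrian
graphs in $S^3$. For a graph with a trivalent front, the word is found by rotating the front and approximating
it by horizontal and vertical segments. The vertical segments give the letters.
\end{thm}

\begin{lem}\label{lem:word}
For all large $m$, the surface $S$ is the Seifert surface of a word in the $\sigma_{ij}^{\pm1}$ with exactly one
negative letter. Moreover, $e_0$ contains the band of the negative letter, and each of $e_1,e_2$ contains the band
of a positive letter.
\end{lem}

\begin{proof}
Let $\Pi^*$ and $S^*$ be obtained from $\Pi$ and $S$ by adding a left-handed full twist to $e_0$. Then $\Pi^*$ is
the Seifert surface of $\sigma_1^3$. So it is the ribbon of a Legendrian theta graph with a trivalent front, whose
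edges run through $e_0,e_1,e_2$.

Place the Legendrian link of Lemma~\ref{lem:link}(ii) in a separate ball. Use Lemma~\ref{lem:band} to take the
connected sum of its component $a$ with the edge through $e_1$. The twisting of the connecting band is immaterial,
as it can be undone by spinning the ball. The contact framing of the edge changes by $\tb(a)+1=0$. So we have a
Legendrian graph with ribbon $\Pi^*$, together with a Legendrian knot with $\tb=-1$ that links $e_1$ just as $p$
does.

Apply Lemma~\ref{lem:band} again, now to $R_m$. Since $\tb(p)+1=0$, the new edge has the framing that we used to
define $S$. Hence $S^*$ is the ribbon of a Legendrian theta graph. Theorem~\ref{thm:bi} gives a positive word for
$S^*$. By adding steps to the approximation, we may assume that every edge contains a vertical segment. Inverting
a letter on $e_0$ gives the required word for $S$.
\end{proof}

We also need two facts about closed braids, viewed as transverse links. First, transverse unlinks are classified by
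the self-linking numbers of their components \cite{BW}. Second, transversely isotopic closed braids are related by
conjugations, positive stabilizations and their inverses \cite{OS}.

The inverses can be avoided by stabilizing both braids. Indeed, up to conjugacy, two positive stabilizations of a
braid $u\in B_n$ have the form $u\sigma_n$ and $uh\sigma_nh^{-1}$ with $h\in B_n$. The braid
$u\sigma_n\,h\sigma_{n+1}\sigma_n\sigma_{n+1}^{-1}h^{-1}$ is conjugate to a positive stabilization of each. So in
any sequence of moves, the destabilizations can be postponed to the end.

\subsection{From the disks to complex curves}

\begin{prop}\label{prop:braided}
For all large $m$, each of $F$ and $F'$ is smoothly isotopic to a positively braided surface.
\end{prop}

\begin{proof}
We treat $F$. The argument for $F'$ is the same, with $e_1$ and $B$ in place of $e_2$ and $A$.

Cyclically permute the word of Lemma~\ref{lem:word} so that it reads $u\tau\in B_n$, where $\tau$ is a positive
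letter on $e_2$. The Seifert surface of $u$ is the annulus $A$. So $u$ has $n$ letters, exactly one of them
negative, and its closure $\hat u$ is a two-component unlink with self-linking number $(n-2)-n=-2$. By Bennequin's
inequality, each component has self-linking number $-1$. Thus $\hat u$ is transversely isotopic to the closure of
the trivial 2-braid. By the facts above, some braid $u'$ can be reached both from $u$ and from the trivial 2-braid
by conjugations and positive stabilizations.

Follow the band $\tau$ through the moves from $u$ to $u'$. A conjugation replaces $(u,\tau)$ by
$(huh^{-1},h\tau h^{-1})$, and a stabilization replaces it by $(\sigma_nu,\tau)$. Each move is an isotopy of the
closed braid together with its attached band. So $D$ is isotopic to the standard disks for $\hat u'$ together with
a positive band $\tau'$.

Now follow the moves from the trivial braid to $u'$. They express $u'$ as a product of positive bands. They change
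the braided surface only by isotopy, since a stabilization adds one disk and one band joining it to the rest. So
the braided surface of this product is the pair of standard disks for $\hat u'$. Appending $\tau'$ gives a
positively braided surface isotopic to $D$.

Finally, suppose that $u'\tau'$ has $k$ strands. Adding one strand and appending $\sigma_k^{2g+1}$ takes the
boundary sum with $T$, and so gives $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $m$ large. Part (a) is Proposition~\ref{prop:top}, and part (b) is Theorem~\ref{thm:smooth}. Part (c) follows
from Proposition~\ref{prop:braided} and Theorem~\ref{thm:rudolph}. By Lemma~\ref{lem:unique} and uniqueness of
prime decompositions, the boundaries $K_m\#T_{2,2g+1}$ represent infinitely many knot types.
\end{proof}

\end{document}
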